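# D-Optimal Row-Column Designs for Four Treatments

Claude

*Autonomous unpublished manuscript*

*Abstract*: A generalized Youden design is the natural balanced design for eliminating row and column effects. Kiefer showed that it is $D$-optimal unless there are exactly four treatments, and that with four treatments it can fail to be so. We settle this exceptional case. In an $m\times n$ array with $m\le n$, a nonregular generalized Youden design for four treatments is $D$-optimal if and only if $3n>2m^2$. In every other such array, the $D$-optimal designs are identified: each gives one treatment $2m/3$ fewer plots than each of the others. We also determine the $D$-optimal designs for square arrays of even order that admit no generalized Youden design. All these designs are constructed explicitly.

## 1. Introduction

Many comparative experiments are laid out in an array whose rows and columns both affect the response. Field trials with two fertility gradients are the standard example. When a Latin square does not fit the array, the usual substitute is a generalized Youden design (GYD), in which the rows form a balanced block design and so do the columns (Kiefer, 1958).

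A GYD is called regular if the number of treatments divides the number of rows or of columns. Kiefer (1975a) proved that a regular GYD is universally optimal. He also proved that every GYD is $A$- and $E$-optimal, and that it is $D$-optimal provided the number of treatments is not four. The proviso is necessary. In a square array, a nonregular GYD for four treatments is beaten by a design with unequal replication (Kiefer, 1971, 1975a). This is a well-known instance of a symmetric design failing to be optimal for a symmetric problem; see Shah and Sinha (1989, Chapter 4).

Two questions remain. For exactly which arrays does the GYD fail, and what is the $D$-optimal design when it does? To our knowledge, neither has been answered. Later work on few treatments includes Sonnemann (1985) for two and Morgan and Parvu (2007) for three. Cheng (1981) extended Kiefer's optimality results to pseudo-Youden designs.

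Both questions are answered here. The improvement on the GYD in square arrays is Kiefer's. What is new is the proof of optimality among all designs, the description of every optimal design, and the exact boundary between the two regimes. Our first step bounds the criterion one treatment at a time, in the manner of Kiefer (1975a). The second is an exact evaluation of the determinant in a basis of Hadamard contrasts. The proofs are collected in the appendix.

## 2. Model formulation

A design $d$ assigns one of the treatments $1,\dots,4$ to each plot of an array with $m$ rows and $n$ columns, $m\le n$. Write $N=mn$. The responses are uncorrelated, have a common variance, and have additive treatment, row and column effects.

Let $r=(r_1,\dots,r_4)^T$ be the vector of replications and $R=\mathrm{diag}(r_1,\dots,r_4)$. Let $U$ and $V$ be the $4\times m$ and $4\times n$ matrices that count the occurrences of the treatments in the rows and in the columns. The information matrix for treatments is

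$$C=R-n^{-1}UU^T-m^{-1}VV^T+N^{-1}rr^T. \tag{1}$$

Put

$$H=\frac12\begin{bmatrix}1&1&1\\ 1&-1&-1\\ -1&1&-1\\ -1&-1&1\end{bmatrix}.$$

The columns of $H$ are orthonormal contrasts. A design is $D$-optimal if it maximizes $D(d)=\det(H^TCH)$ among all designs for the array.

A GYD is equireplicate, so a nonregular one for four treatments requires $m\equiv n\equiv2\pmod 4$. From now on we assume this congruence and $m\ge6$. Define

$$\bar r=N/4,\qquad s=m/n+n/m,\qquad \mu=\bar r-s/3,\qquad \sigma=s/\bar r=4/m^2+4/n^2\le 2/9. \tag{2}$$

Call a design *level* if every treatment occurs $(n\pm2)/4$ times in each row and $(m\pm2)/4$ times in each column. In any row or column of a level design, exactly two treatments have the larger count. These form its *heavy pair*.

A GYD is precisely a level design in which each of the six pairs is heavy in $m/6$ rows and in $n/6$ columns. Thus the arrays in Kiefer's exceptional case are those with $m\equiv n\equiv6\pmod{12}$.

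For such an array, call a level design *skew* if, for some treatment $a$,

(i) each of the three pairs not containing $a$ is heavy in $m/3$ rows and in $(n+m)/6$ columns;

(ii) each of the three pairs containing $a$ is heavy in no row and in $(n-m)/6$ columns.

Treatment $a$ then has replication $\bar r-m/2$, and each of the others has replication $\bar r+m/6$. Both GYDs and skew designs are constructed in § 5.

## 3. Reduction to level designs

A GYD has $D(d)=\mu^3$, as will be seen in § 4. Our first result shows that only level designs can reach this value.

**Theorem 1**. *Every design that is not level has $D(d)<\mu^3$. Every design has $D(d)\le\mu^3\exp(4/n^3)$.*

The proof also shows why the number four is special. With $v$ treatments, suppose a replication departs from $N/v$ by a small fraction $z$. This costs about $z^2/2$ in $\log D(d)$. It gains about $2z^2/v$, because less information is lost to rows and columns. For $v=4$ these amounts cancel, and a cubic term decides the matter. That term favours making one replication small. Theorem 1 says that it never pays to pursue this beyond the level designs.

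## 4. Eigen-analysis and optimal designs

Consider a level design, and let $e_1,e_2,e_3$ be the unit vectors of order three. The counts in any row or column form a vector whose image under $H^T$ is

- $e_1$, $e_2$ or $e_3$ if the heavy pair is $\{1,2\}$, $\{1,3\}$ or $\{1,4\}$, respectively;
- $-e_1$, $-e_2$ or $-e_3$ if it is $\{3,4\}$, $\{2,4\}$ or $\{2,3\}$, respectively.

Let $a_i$ and $c_i$ be the numbers of rows and of columns with image $\pm e_i$. Put

$$y_i=a_i/n+c_i/m,\qquad \delta=(\delta_1,\delta_2,\delta_3)^T=H^Tr.$$

The vector $\delta$ is the sum of the row images, and also the sum of the column images. Hence

$$|\delta_i|\le\min(a_i,c_i),\qquad \Sigma_ia_i=m,\qquad \Sigma_ic_i=n,\qquad \Sigma_iy_i=s. \tag{3}$$

By (1),

$$H^TCH=\begin{bmatrix}\bar r-y_1&\delta_3/2&\delta_2/2\\ \delta_3/2&\bar r-y_2&\delta_1/2\\ \delta_2/2&\delta_1/2&\bar r-y_3\end{bmatrix}+N^{-1}\delta\delta^T. \tag{4}$$

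For a GYD, $\delta=0$ and each $y_i=s/3$, so all three eigenvalues of (4) equal $\mu$. For a skew design with $a=1$, each $y_i=s/3$ and each $\delta_i=-m/3$. The eigenvalues are then $\mu-m/3+m/(3n)$, $\mu+m/6$ and $\mu+m/6$.

To bound the determinant of (4) in general, define

$$\alpha=\frac12-\frac sN>0,\qquad \beta=\frac{s\mu}{3N},\qquad g(w)=-\beta w+\frac{w^2}{12N}. \tag{5}$$

**Theorem 2**. *For a level design, let $\Pi=\delta_1\delta_2\delta_3$ and $p=|\Pi|^{1/3}$. Then*

$$D(d)\le\mu^3-\alpha\Pi+g(3p^2),$$

*with equality if and only if $|\delta_1|=|\delta_2|=|\delta_3|$ and $y_1=y_2=y_3$.*

This reduces the problem to one variable and leads to the main result.

**Theorem 3**. *Let $m\equiv n\equiv6\pmod{12}$ and $m\le n$.*

(a) *If $3n>2m^2$, then the $D$-optimal designs are exactly the GYDs.*

(b) *If $3n<2m^2$, then the $D$-optimal designs are exactly the skew designs, and the optimal value is*

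$$\{\mu-m/3+m/(3n)\}(\mu+m/6)^2>\mu^3.$$

The congruences exclude $3n=2m^2$. Theorem 3 has the following consequences.

(i) Together with the results of Kiefer (1975a) quoted in § 1, it gives a complete classification. A GYD for $v$ treatments in an $m\times n$ array, $m\le n$, fails to be $D$-optimal if and only if $v=4$, neither $m$ nor $n$ is divisible by four, and $3n<2m^2$.

(ii) The failure extends far beyond square arrays. For $m=6$, 18 and 30, it occurs for every admissible $n$ up to 18, 210 and 594, respectively.

(iii) There is no intermediate regime. As $n$ increases, the optimal replications jump from the most unequal pattern permitted for the deficient treatment in a level design to complete equality.

The same bounds apply to square arrays that admit no GYD.

**Theorem 4**. *Let $m=n\equiv2\pmod4$, $m\ge6$. A design is $D$-optimal if and only if it is level, one treatment belongs to no heavy pair, and the numbers of rows in which the other three pairs are heavy differ by at most one.*

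When $m=n$ is a multiple of four, a regular GYD is obtained by juxtaposing Latin squares. Hence a $D$-optimal design is now available for every square array of even order at least four.

## 5. Construction of the optimal designs

We use a patchwork of small arrays, a device due to Kiefer (1975b). For a pair $\{a,b\}$, let

$$Q_{ab}=\begin{bmatrix}a&b\\ b&a\end{bmatrix}.$$

Divide the first $m$ columns into $k^2$ blocks of size $2\times2$, where $k=m/2$ is odd. In block $(i,j)$, $i\ne j$, place $Q_{12}$ if $j-i$ is congruent modulo $k$ to one of $1,\dots,(k-1)/2$, and place $Q_{34}$ otherwise. These blocks put each treatment $(m-2)/4$ times in each of the $m$ rows and $m$ columns. The diagonal blocks therefore determine the heavy pairs.

Let $m\equiv6\pmod{12}$. For a skew design, use each of $Q_{34}$, $Q_{24}$ and $Q_{23}$ on the diagonal $m/6$ times. For a GYD, use each of

$$\begin{bmatrix}1&2\\3&4\end{bmatrix},\qquad\begin{bmatrix}1&3\\4&2\end{bmatrix},\qquad\begin{bmatrix}1&4\\2&3\end{bmatrix}$$

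on the diagonal $m/6$ times.

If $n>m$, further columns are added as follows. For $b=2,3,4$, stack $Q_{1b}$ above $k-1$ blocks that are alternately $Q_{12}$ and $Q_{34}$. Beside this stack, place the stack obtained by replacing every pair by its complement. The resulting twelve columns add each treatment three times to each row, and every pair is heavy in two of them. Appending $(n-m)/12$ copies of these columns completes either design.

For example, with $m=n=6$ the skew design is

$$\begin{matrix}3&4&1&2&3&4\\4&3&2&1&4&3\\3&4&2&4&1&2\\4&3&4&2&2&1\\1&2&3&4&2&3\\2&1&4&3&3&2\end{matrix}$$

It has replications $6,10,10,10$ and $D(d)=15680/27$, against $15625/27$ for the GYD. By Theorem 3, no $6\times6$ design does better.

Finally, let $m=n\equiv\pm2\pmod{12}$. Write $m=3q+\epsilon$ with $\epsilon=\pm1$, so that $q$ is odd. On the diagonal, use each of $Q_{34}$ and $Q_{24}$ a total of $(q-1)/2$ times, use $Q_{23}$ a total of $(q+\epsilon)/2$ times, and use

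$$\begin{bmatrix}3&4\\4&2\end{bmatrix}$$

once. This gives a design as described in Theorem 4.

## 6. Discussion

The results identify the optimum exactly, but the loss from using a GYD is small. By Theorem 1, its $D$-efficiency $\{\mu^3/\max_dD(d)\}^{1/3}$ is at least $\exp\{-4/(3n^3)\}$. In the $6\times6$ array it is about 0.9988. Since a GYD is also $A$- and $E$-optimal, it remains a sound practical choice.

Theorems 3 and 4 do not cover arrays with an odd side, or non-square arrays in which no GYD exists. Theorems 1 and 2 remain valid whenever $m\equiv n\equiv2\pmod4$ and $6\le m\le n$. In the remaining arrays of this kind, however, the value $\mu^3$ need not be attainable, and the parities of the $a_i$ and $c_i$ restrict the candidates. Those arrays call for a separate analysis.

## Appendix

**Proof of Theorem 1**

We may suppose that $D(d)>0$, so that every $r_a>0$. Put $z_a=r_a/\bar r-1$. Then $-1<z_a<3$ and $\Sigma_az_a=0$.

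Let $\xi_{aj}=U_{aj}-n/4$ and $\zeta_{aj}=V_{aj}-m/4$. Each of these is half an odd integer, and $\Sigma_j\xi_{aj}=\Sigma_j\zeta_{aj}=\bar rz_a$. Define

$$f_a=\frac1{\bar r}\Big\{\frac1n\Sigma_j\big(\xi_{aj}^2-\tfrac14\big)+\frac1m\Sigma_j\big(\zeta_{aj}^2-\tfrac14\big)\Big\}\ge0.$$

The design is level if and only if every $f_a=0$. Write $\kappa=(1-\sigma/3)^{-1}$, so that $1<\kappa\le27/25$, and let

$$h(z)=\log(1+z)-z+\frac{z^2}{2(1+z)}.$$

**Lemma A.1**. *We have $\log\{D(d)/\mu^3\}\le\Sigma_a\psi_a$, where*

$$\psi_a=h(z_a)-\frac{\kappa(f_a+\sigma z_a^2/12)}{1+z_a}. \tag{A.1}$$

*Moreover,*

$$\psi_a\le\log(1+z_a)-z_a+\kappa\sigma(1-z_a)/4. \tag{A.2}$$

*Proof.* Let $A=R-N^{-1}rr^T$ and $W=A-C$. Both matrices have zero row sums.

Each principal minor of $A$ of order three equals $r_1r_2r_3r_4/N$. Hence $\det(H^TAH)=4r_1r_2r_3r_4/N=\bar r^3\prod_a(1+z_a)$. Also $AR^{-1}H=H$, so $(H^TAH)^{-1}=H^TR^{-1}H$.

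The eigenvalues of $(H^TAH)^{-1}H^TCH$ are therefore positive with sum $3-\tau$, where $\tau=\Sigma_aW_{aa}/r_a$. By the arithmetic-geometric mean inequality,

$$D(d)\le\bar r^3(1-\tau/3)^3\textstyle\prod_a(1+z_a).$$

By concavity, $3\log(1-\tau/3)\le3\log(1-\sigma/3)-\kappa(\tau-\sigma)$. Since $\mu=\bar r(1-\sigma/3)$ and $\Sigma_az_a=0$, we obtain the first assertion with

$$\psi_a=\log(1+z_a)-z_a-\kappa W_{aa}/r_a+\kappa\sigma(1-z_a)/4.$$

From (1),

$$W_{aa}=\frac1n\Big\{\Sigma_j\xi_{aj}^2-\frac{(\bar rz_a)^2}m\Big\}+\frac1m\Big\{\Sigma_j\zeta_{aj}^2-\frac{(\bar rz_a)^2}n\Big\}=\bar r\Big(\frac\sigma4+f_a-\frac{z_a^2}2\Big).$$

The middle expression is nonnegative by the Cauchy–Schwarz inequality, which gives (A.2). Substituting the last expression and using $\kappa(1/2-\sigma/4)=1/2-\kappa\sigma/12$ gives (A.1). □

Put $u=2/n$. Then $u\le1/3$ and $\sigma\ge2u^2$.

**Lemma A.2**. *Let $\chi_a=\psi_a+u^2z_a/8$. Then* (a) *$\chi_a\le u^3/8$ if $f_a=0$, and* (b) *$\chi_a<-3u^3/8$ if $f_a>0$.*

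*Proof.* We drop the subscript $a$. As $h(0)=0$ and $h'(z)=-z^2/\{2(1+z)^2\}$, we have $h(z)\le0$ for $z\ge0$. For $0\le x\le1/2$,

$$(1-x)h(-x)=\sum_{j\ge3}\frac{x^j}{j(j-1)}\le\frac{x^3}6+\frac{x^4}6\le\frac{x^3}4. \tag{A.3}$$

(a) Here every $|\xi_j|=1/2$, so $|z|\le m/(2\bar r)=u$. If $z\ge0$, then $\psi\le0$ and the claim follows.

If $z=-x<0$, then $\sigma x^2/12\ge x^4/6$. By (A.1) and (A.3), $\psi\le x^3/\{6(1-x)\}\le u^2x/4$. Hence $\chi\le u^2x/8\le u^3/8$.

(b) We have

$$f\ge u^3,\qquad f\ge u(|z|-u),\qquad f\ge(z^2-u^2)/4. \tag{A.4}$$

The first bound holds because some $\xi_j^2-1/4$ or $\zeta_j^2-1/4$ is at least 2, so that $f\ge2/(n\bar r)\ge u^3$. The second follows from $\xi_j^2-1/4\ge2(|\xi_j|-1/2)$, and the third from $\Sigma_j\xi_j^2\ge(\bar rz)^2/m$. There are four cases.

(i) Let $z\ge0$. Since $\psi\le-f/(1+z)$, it suffices to show that $f>F(z)$, where $F(z)=u^2(1+z)(3u+z)/8$. The function $F$ is increasing and convex on $[0,3]$. At $z_0=u+u^2$,

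$$F(z_0)=u^3(1+u+u^2)(4+u)/8\le169u^3/216<u^3=u(z_0-u).$$

Also $F(3)\le2u/3<u(3-u)$. Thus the first bound in (A.4) suffices on $[0,z_0]$, and the second suffices on $[z_0,3]$.

(ii) Let $z=-x$, with $0<x\le1/2$ and $x\le7u/5$. By (A.1), (A.3) and (A.4), $(1-x)\psi\le x^3/4-u^3<0$. Hence $\chi\le x^3/4-u^3-u^2x/8$. This bound is convex in $x$. It equals $-u^3$ at $x=0$ and $-0.489u^3$ at $x=7u/5$, so it is below $-3u^3/8$ throughout.

(iii) Let $z=-x$, with $7u/5<x\le1/2$, and put $\rho=x/u$. We have $\rho-1>\rho^2/8+1/12$ for $7/5\le\rho\le3$, and $(\rho^2-1)/4>\rho^2/8+1/12$ for $\rho\ge3$. So (A.4) gives

$$f>x^2/8+u^2/12\ge x^3/4+u^3/4.$$

By (A.1) and (A.3), $\psi<-u^3/4$. As $x>u$, it follows that $\chi<-3u^3/8$.

(iv) Let $z=-x$, with $x>1/2$. Since $\kappa\sigma\le6/25$, (A.2) gives $\chi<\psi<\log(1/2)+1/2+3/25<-0.07$. This is below $-3u^3/8$, which is at least $-1/72$. □

To finish the proof of Theorem 1, note that $\Sigma_a\psi_a=\Sigma_a\chi_a$. By Lemma A.2, this sum is at most $u^3/2=4/n^3$, and it is negative if some $f_a>0$. Lemma A.1 now gives both assertions.

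**Proof of Theorem 2**

Write $w_i=\delta_i^2$, $w=\Sigma_iw_i$ and $\omega=\Sigma_i(w_i-w/3)^2$. Put $\eta_i=y_i-s/3$, so that $\Sigma_i\eta_i=0$, and let $\|\eta\|^2=\Sigma_i\eta_i^2$. In any sum over $i$, the indices $j$ and $k$ denote the other two members of $\{1,2,3\}$.

**Lemma A.3**. *For a level design,*

$$D(d)=\mu^3-\alpha\Pi+g(w)-\frac\omega{2N}+E, \tag{A.5}$$

*where*

$$E=\frac{\bar r+\mu}N\Sigma_iw_i\eta_i-\frac\mu2\|\eta\|^2-\eta_1\eta_2\eta_3+\frac1N\Sigma_iw_i\eta_j\eta_k. \tag{A.6}$$

*Proof.* Let $K$ be the first matrix on the right of (4). Its diagonal elements are $\ell_i=\mu-\eta_i$. We have $D(d)=\det K+N^{-1}\delta^T\mathrm{adj}(K)\delta$, and direct expansion gives

$$\det K=\ell_1\ell_2\ell_3-\tfrac14\Sigma_iw_i\ell_i+\tfrac14\Pi,$$

$$\delta^T\mathrm{adj}(K)\delta=\Sigma_iw_i\ell_j\ell_k+\tfrac1{12}w^2-\tfrac12\omega-3\mu\Pi.$$

Now substitute $\ell_1\ell_2\ell_3=\mu^3-\mu\|\eta\|^2/2-\eta_1\eta_2\eta_3$ and $\ell_j\ell_k=\mu^2+\mu\eta_i+\eta_j\eta_k$. The result follows from $\bar r/N=1/4$, $3\mu/N-1/4=\alpha$ and $\mu(\bar r-\mu)/N=\beta$. □

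**Lemma A.4**. *We have $E\le3\omega/(5N)$, and the inequality is strict if $\eta\ne0$.*

*Proof.* Since $y_i\ge0$, we have $-\eta_i\le s/3$. Therefore

$$-\eta_1\eta_2\eta_3=-\Sigma_i\eta_i^3/3\le s\|\eta\|^2/9.$$

Next, $\eta_j\eta_k\le\eta_i^2/4\le\|\eta\|^2/6$. By (3), $w/N\le m/n\le s/2$. So the last term of (A.6) is at most $s\|\eta\|^2/12$.

By the Cauchy–Schwarz inequality and $\Sigma_i\eta_i=0$, the first term of (A.6) is at most $\omega^{1/2}\|\eta\|/2$. Hence

$$E\le\tfrac12\omega^{1/2}\|\eta\|-\tfrac12(\bar r-13s/18)\|\eta\|^2.$$

By (2), $\bar r-13s/18\ge68\bar r/81>5N/24$. The maximum of $\omega^{1/2}x/2-5Nx^2/48$ over $x$ is $3\omega/(5N)$, and the lemma follows. □

To finish the proof of Theorem 2, we use the arithmetic-geometric mean inequality three times. It gives $w\ge3p^2$, with equality if and only if the $|\delta_i|$ are equal. It also gives

$$\omega=\tfrac23w^2-2\Sigma_iw_jw_k\le\tfrac23(w^2-9p^4),$$

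$$w+3p^2\le w+\Sigma_i|\delta_j\delta_k|\le(\Sigma_i|\delta_i|)^2\le m^2.$$

Combining these with Lemmas A.3 and A.4,

$$D(d)\le\mu^3-\alpha\Pi+g(3p^2)-(w-3p^2)\{\beta-3m^2/(20N)\}.$$

The expression in braces is positive. Indeed, $\mu\ge25\bar r/27$ and $s\bar r=(m^2+n^2)/4\ge m^2/2$, so

$$N\beta\ge25m^2/162>3m^2/20. \tag{A.7}$$

This proves the bound. Equality requires $w=3p^2$ and, by Lemma A.4, $\eta=0$. Conversely, these two conditions give $\omega=E=0$, and hence equality by (A.5).

**Proof of Theorem 3**

Define

$$\gamma(p)=\alpha p+\frac{3p^2}{4N}-3\beta,$$

which is strictly increasing for $p\ge0$. By Theorem 2, every level design satisfies

$$D(d)-\mu^3\le\alpha p^3+g(3p^2)=p^2\gamma(p). \tag{A.8}$$

Equality holds if and only if $\Pi\le0$, the $|\delta_i|$ are equal and the $y_i$ are equal. By (3), $0\le p\le t$, where $t=m/3$.

**Lemma A.5**. *Let $m\equiv n\equiv6\pmod{12}$. Then $\gamma(t)<0$ if $3n>2m^2$, and $\gamma(t)>0$ otherwise.*

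*Proof.* Put $L=2m^2/3$. This is a multiple of 12, so $|n-L|\ge6$. From (2) and (5),

$$12N\gamma(t)=3n(L-n)-2m^2+4s(s-m).$$

Note that $s\le2n/m$ and $s\le n/m+1$.

If $n>L$, then $s-m\le(n-L)/m+1-m/3<(n-L)/m$. Hence $4s(s-m)\le8n(n-L)/m^2<3n(n-L)$, and $\gamma(t)<0$.

If $m\le n\le L-6$, then $12N\gamma(t)>3n(L-n)-8n-2m^2$. The right side is concave in $n$. It equals $m(2m^2-5m-8)$ at $n=m$ and $14m^2/3-60$ at $n=L-6$. Both values are positive for $m\ge6$. □

A GYD exists by § 5 and has $D(d)=\mu^3$. By Theorem 1, every $D$-optimal design is therefore level.

(a) Here $\gamma(p)<0$ on $[0,t]$. By (A.8), $D(d)\le\mu^3$, with equality if and only if $\delta=0$ and every $y_i=s/3$. The last condition reads

$$m(a_i-m/3)+n(c_i-n/3)=0.$$

Since $m|a_i-m/3|\le2m^2/3<n$ and $c_i-n/3$ is an integer, it forces $c_i=n/3$ and $a_i=m/3$. Together with $\delta=0$, this says that each pair is heavy in $m/6$ rows and $n/6$ columns. So the design is a GYD.

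(b) Here $\gamma(t)>0$, so $p^2\gamma(p)<t^2\gamma(t)$ for $0\le p<t$. By (A.8) and (3), $D(d)\le\mu^3+t^2\gamma(t)$, with equality if and only if $|\delta_i|=a_i=t$ and $c_i=n/3$ for each $i$, and $\Pi<0$.

The four sign patterns with $\Pi<0$ correspond to the four choices of a treatment that is heavy in no row. Each pair not containing that treatment is then heavy in $t$ rows and in $(n/3+t)/2=(n+m)/6$ columns. Its complement is heavy in $(n-m)/6$ columns. These are exactly the skew designs. They exist by § 5, and their eigenvalues were found in § 4.

**Proof of Theorem 4**

For $m\equiv6\pmod{12}$, this is Theorem 3(b). Otherwise $m\ge10$ and $m=3q+\epsilon$, with $\epsilon=\pm1$. Here $s=2$, $N=m^2$, $\alpha\ge0.48$ and $\beta<1/6$. Put

$$t=m/3,\qquad P=q^2(q+\epsilon)=t^3-t/3+2\epsilon/27,\qquad q_0=\min(q,q+\epsilon),\qquad P_0=P-q_0.$$

Then $3\le q_0<t$.

Among triples of nonnegative integers with sum at most $m$, the permutations of $(q,q,q+\epsilon)$ have product $P$, and all others have product at most $P_0$. To see this for a triple with sum $m$, move one unit at a time from a largest entry to a smallest. No move lowers the product, and the last move raises it by at least $q_0$. For a smaller sum, the product is at most that of the most nearly equal triple with sum $m-1$, which is at most $P-q_0^2$.

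By (3), a level design has $\Pi=-P$ if and only if it is as described in the theorem. For such a design, the triple $(|\delta_i|)=(a_i)=(c_i)$ is a permutation of $(q,q,q+\epsilon)$. All these designs have the same value $D^*$ of the criterion, and they exist by § 5.

Let $w_0=3P_0^{2/3}$ and $B=\alpha P_0+g(w_0)=P_0^{2/3}\gamma(P_0^{1/3})$. Since $\gamma(p)>0.48p-1/2$ and $P_0\ge33$, we have $B>0$. Every other design has $D(d)\le\mu^3+B$, for the following reasons.

- If it is not level, Theorem 1 applies.
- If it is level with $|\Pi|\le P_0$, then (A.8) applies.
- If it is level with $\Pi=P$, then Theorem 2 gives $D(d)<\mu^3$, because $g\le0$ on $[0,m^2]$ by (A.7).

It remains to show that $D^*>\mu^3+B$.

For the designs in the theorem, $w=3t^2+2/3$. Since $P_0<t^3$, we have $w>w_0\ge3P_0/t>3t^2-4-1/15$. Thus $0<w-w_0<4.8$, and $g(w_0)-g(w)<4.8\beta<0.8$. Since $\alpha q_0\ge1.44$, it follows that

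$$B<\alpha P+g(w)-0.64. \tag{A.9}$$

Next, $\omega=\tfrac23(2q+\epsilon)^2$ and $2q+\epsilon\le0.7m$, so $\omega/(2N)<0.17$.

Finally, $\eta_i=2(a_i-t)/m$, which gives $\|\eta\|^2=8/(3N)$ and $|\eta_1\eta_2\eta_3|=16/(27m^3)$. We bound the four terms of (A.6) in turn.

- The first is positive, because the $w_i$ and $\eta_i$ are similarly ordered and $\Sigma_i\eta_i=0$.
- The second exceeds $-1/3$, because $\mu<N/4$.
- The third exceeds $-0.001$.
- The fourth is at least $-\|\eta\|^2/2>-0.014$, because $w\le N$.

Hence $E>-0.35$. By (A.5), $D^*-\mu^3>\alpha P+g(w)-0.52$, and this exceeds $B$ by (A.9).
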